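# A short proof of the structure theorem for the complex Lagrange spectrum on the line Re z = 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Erazo, Moreira and Vasconcelos proved five structural properties of the Lagrange spectrum of complex numbers with real part 1/2, including continuity of its dimension function. We give a short proof of all five. The main step is a single local dimension estimate, based on the fact that, under an ergodic measure of positive entropy, the future is almost never extremal among the futures compatible with the past. We also give an elementary proof of the required bound for sums of Cantor sets.

## 1. Introduction

For $\xi\in\mathbb C\setminus\mathbb Q(i)$ let
$$k(\xi)=\limsup_{p,q\in\mathbb Z[i],\ |p|,|q|\to\infty}\frac1{|q|\,|q\xi-p|}.$$
Let $L$ be the set of finite values of $k((1+i\theta)/2)$ for $\theta\in\mathbb R\setminus\mathbb Q$, and put $d_0(t)=\dim_H(L\cap(-\infty,t))$. Write $L'$ for the set of accumulation points of $L$. The empty set has dimension $0$.

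**Theorem 1** (Cheng–Erazo–Moreira–Vasconcelos [2]).

1. The function $d_0$ is continuous.
2. $d_0(t)=\overline{\dim}_B(L\cap(-\infty,t))$ for every $t\in\mathbb R$.
3. $\max\{t:d_0(t)=0\}=2$.
4. $L$ is closed.
5. $L''=L'$.

### Previous work

Schmidt [16] determined the spectrum below $2$. Moreira [11] proved the analogues of parts 1, 2, 3 and 5 for the classical Lagrange spectrum. Kim and Sim [8] proved the analogue of part 3 for the closely related spectrum of the Hecke group $\mathbf H_4$.

The only proof of Theorem 1 that I know is the one in [2]. It models the spectrum by a conservative surface horseshoe, using twelve congruence states and a height function with five cases. It then applies three substantial results:

- the continuity theorem of Lima, Moreira and Villamil [10], as extended in [3];
- a perfectness theorem from Vieira's thesis [17];
- Moreira's dimension formula [12], which rests on the Moreira–Yoccoz scale recurrence lemma.

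### What is new

The proof below uses none of these results, and no smooth model. One estimate, Proposition 5, gives the lower bounds needed for parts 1, 2, 3 and 5. In its proof, a short entropy argument replaces the counting of good positions and critical windows in [11, 10]. Section 5 proves the necessary case of the dimension formula using the AM–GM inequality and Kronecker's theorem.

The argument also gives a stronger form of part 5: *every neighbourhood of a point of $L'$ meets $L$ in a set of positive Hausdorff dimension.*

Several ideas are borrowed. Trapping a continuation between two admissible ones, and inserting a high word into a Cantor set of low sequences, come from [11]. Building free concatenations from returns to a set of positive measure follows Katok [7]. Section 5 combines the irrational rotation idea of Peres and Shmerkin [15] with multiscale averaging over finitely many directions, as in Orponen [14]. The parity weights go back to Schmidt, and a version of them appears in [2, §5.1].

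### What is quoted

We use textbook facts on continued fractions, ergodic theory [18] and dimension [5]. We also use two classical results that concern only values below $2$.

Given an irrational $\theta$, define the *quality* of a reduced fraction $p/q$, $q>0$, by
$$Q(p/q)=\frac1{q|q\theta-p|}.$$
Its *weight* $w(p/q)$ is $1$ if $p$ and $q$ are both odd, and $1/2$ otherwise.

**(A)** (Schmidt [16, Theorem 6.7], recalled in [2, §1].) With one exception, every value $t<2$ of $k$ has the form $\sqrt{4-\Lambda^{-2}}$ with $\Lambda$ a positive integer. Moreover, $t=k((1+i\theta)/2)$ for an irrational root $\theta$ of a monic rational quadratic polynomial of discriminant $4t^2$.

**(B)** (Schmidt [16, Chapter 5], Kopetzky [9], Cha–Kim [1].) Only countably many irrational $\theta$ satisfy $\limsup_{q\to\infty}w(p/q)Q(p/q)<2$.

In [1, §1.3], statement (B) appears as follows: points of the unit circle with intrinsic Lagrange number below $2$ have eventually periodic digit expansions. To translate, put $P(\theta)=(1-\theta^2,2\theta)/(1+\theta^2)$. The point $P(p/q)$ has denominator $(p^2+q^2)/(2w)$, and its distance from $P(\theta)$ is $2|q\theta-p|/\sqrt{(1+\theta^2)(p^2+q^2)}$. So the Lagrange number of $P(\theta)$ is the limsup in (B).

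## 2. A three-state model

Put
$$c(\theta)=\limsup_{n\to\infty} w(p_n/q_n)\,Q(p_n/q_n),$$
where $p_n/q_n$ are the convergents of $\theta$. Let $\mathcal L$ be the set of finite values of $c$.

**Lemma 2.** We have $L\cap(2,\infty)\subset\mathcal L$ and $\mathcal L\cap[2,\infty)\subset L$. Moreover, $L\setminus\mathcal L$ is finite and $\mathcal L\setminus L$ is countable.

*Proof.* Let $\xi=(1+i\theta)/2$, and let $\zeta\in\mathbb Q(i)$ have reduced denominator $g$. Then $\operatorname{Re}\zeta\in|g|^{-2}\mathbb Z$. So if $\operatorname{Re}\zeta\ne1/2$, we have $|g|^2|\xi-\zeta|\ge1/2$.

Otherwise $\zeta=(q+ip)/(2q)$ with $p/q$ reduced. The numerator is coprime to $q$ and is not divisible by $2$. It is divisible by $1+i$ exactly when $p$ and $q$ are both odd. Hence $|g|^2=2q^2/w(p/q)$, and
$$(|g|^2|\xi-\zeta|)^{-1}=w(p/q)Q(p/q).$$
By Legendre's theorem, fractions of quality above $2$ are convergents. Therefore
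$$c(\theta)\le k(\xi)\le\max\{2,c(\theta)\},\tag{1}$$
which gives the two inclusions.

Next take $t$ and $\theta$ as in (A), and let $\theta'$ be the conjugate of $\theta$. Apply powers of an integral automorph of the form $(p-\theta q)(p-\theta'q)$ to $(1,0)$. This gives reduced fractions $p/q\to\theta$ at which the form equals $1$. Their qualities $|p/q-\theta'|$ tend to $2t>2$, so they are eventually convergents. Thus $c(\theta)\ge t$, and (1) gives $c(\theta)=t$. Hence $L\setminus\mathcal L$ is finite.

For the last assertion it suffices to show that $c(\theta)<2$ implies the inequality in (B). If it does not, there are non-convergents $p/q$ with $q\to\infty$ and $Q(p/q)\to2$. Let $p'/q'$, with $0<q'<q$, be the Farey neighbour of $p/q$ on the side of $\theta$, and write
$$\theta=\frac{\omega p+p'}{\omega q+q'}.$$
Then $Q(p/q)=\omega+q'/q$. Also $\omega<1$, since $p/q$ is not a convergent. Hence $\omega\to1$. The mediants $(p+p')/(q+q')$ have quality at least $\omega/(1-\omega)\to\infty$. This forces $c(\theta)=\infty$, a contradiction. ∎

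### Words

For a word $u=u_1\dots u_n$ of positive integers, let $|u|=n$, let $u^T$ be its reversal, and let $q(u)$ be the denominator of $[0;u]$. Put
$$r(u)=q(u)^{-2},\qquad \beta(u)=[0;u^T],\qquad \psi_u(x)=[0;u_1,\dots,u_{n-1},u_n+x].$$
For the empty word, $\psi_u$ is the identity. We use the standard identities $q(u^T)=q(u)$ and
$$\psi_u(x)=[0;u]+(-1)^{|u|}\frac{r(u)\,x}{1+\beta(u)x},\qquad q(uv)=q(u)q(v)\bigl(1+\beta(u)[0;v]\bigr).\tag{2}$$
We also use the resulting bounds, the first of which holds on $[0,1]$:
$$\tfrac14r(u)\le|\psi_u'|\le r(u)\le2^{1-|u|},\qquad \tfrac14r(u)r(v)\le r(uv)\le r(u)r(v).\tag{3}$$

### Paths

Consider the graph whose vertices are the three nonzero pairs $(e,e')\in(\mathbb Z/2)^2$. For each integer $a\ge1$ there is an edge labelled $a$ from $(e,e')$ to $(e',e+ae')$. This edge has weight $1$ if $e'=0$, and weight $1/2$ otherwise. A path is determined by its labels and its vertex at any one time.

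Let $\Sigma$ be the space of bi-infinite edge paths $x=(x_j)$, with the product topology and the shift $\sigma$. If $x$ has labels $a_j$ and weights $w_j$, its *height* at $j$ is
$$f_j(x)=w_j\bigl(a_j+[0;a_{j+1},a_{j+2},\dots]+[0;a_{j-1},a_{j-2},\dots]\bigr).$$
Put
$$m(x)=\sup_{j\in\mathbb Z}f_j(x),\qquad \ell(x)=\limsup_{j\to+\infty}f_j(x),\qquad X_t=\{x:m(x)\le t\}.$$
Labels in $X_t$ are at most $2t$, so $X_t$ is compact. By (3),
$$|f_j(x)-f_j(y)|\le2^{2-N}\quad\text{if $x$ and $y$ agree on }[j-N,j+N].\tag{4}$$

*The set $\mathcal L$ is the set of finite values of $\ell$.* Indeed, $c(\theta+2)=c(\theta)$, so we may take $\theta=[a_0;a_1,\dots]>1$. The parities $e_n=p_n+q_n \bmod 2$ satisfy $e_{-2}=e_{-1}=1$ and $e_n=a_ne_{n-1}+e_{n-2}$. They describe the path from $(1,1)$ with labels $a_0,a_1,\dots$. Extend this path arbitrarily to the left. Perron's formula
$$Q(p_{n-1}/q_{n-1})=[a_n;a_{n+1},\dots]+[0;a_{n-1},\dots,a_1]$$
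shows that the resulting path $x$ has $\ell(x)=c(\theta)$. Every forward tail of a path arises this way, since every vertex can be reached from $(1,1)$.

The next lemma is classical for the ordinary spectrum [4, Chapter 3].

**Lemma 3.** $\mathcal L$ is the closure of $\{m(x):x\text{ periodic}\}$.

*Proof.* Suppose $\ell(x)=t<\infty$, and fix $N$. The labels of $x$ are eventually bounded, so some word $x_{[i-N,i+N)}$ occurs for infinitely many $i>0$. Choose two such indices with $i'-i\ge N$, so that the largest height on $[i,i')$ is within $2^{-N}$ of $t$. The periodic path obtained by repeating $x_{[i,i')}$ agrees with $x$ on $[i-N,i'+N)$. By (4), its value of $m$ is within $2^{3-N}$ of $t$.

Conversely, let $x^n$ be periodic paths with $m(x^n)\to t$. By compactness, pass to a subsequence in which $x^n$ and $x^{n+1}$ agree on $[-n,n)$. Choose a period $l_n\ge n$ of $x^n$, and concatenate the words $x^n_{[0,l_n)}$. The result agrees with $x^n$ on the $n$th word and on $n-1$ further edges on each side. By (4), its value of $\ell$ is $t$. ∎

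## 3. The local dimension estimate

A compact set $E$ is *$\kappa$-regular* if it carries a measure giving mass comparable to $R^\kappa$ to each ball of radius $R\le1$ centred in $E$.

Let $B$ be a finite set of at least two words of equal length, and put
$$K(B)=\{[0;v_1v_2\dots]:v_i\in B\}.$$
By Bowen's formula and the Gibbs property [5, Chapter 5], $K(B)$ is $d(B)$-regular. Here $d(B)>0$ is the zero of the decreasing function
$$s\mapsto\lim_{n\to\infty}\frac1n\log\sum_{u\in B^n}r(u)^s.$$
Thus $d(B^T)=d(B)$. By (3), $d(B)\ge s$ whenever $\sum_{u\in B}r(u)^s>4^s$.

The following special case of the dimension formulas in [12, 6] is proved independently in Section 5.

**Proposition 4.** For all words $u_0$ and $v_0$,
$$\dim_H\bigl(\psi_{u_0}K(B)+\psi_{v_0}K(B^T)\bigr)\ge\min\{1,2d(B)\}.$$

A *subshift* is a compact set $X\subset\Sigma$ with $\sigma X=X$. Let $W_n(X)$ be the set of its words of length $n$, and evaluate $r$ on their labels. Define
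$$Z_n(X,s)=\sum_{u\in W_n(X)}r(u)^s,\qquad D(X)=\inf\{s>0:Z_n(X,s)<1\text{ for some }n\ge1\}.$$
By (3), $Z_n(X,s)$ is submultiplicative in $n$.

**Proposition 5.** If $X$ is a subshift and $t_0<m(x)\le t$ for all $x\in X$, then
$$\dim_H(\mathcal L\cap(t_0,t))\ge\min\{1,2D(X)\}.$$

*Proof.* We may assume $D(X)>0$. Fix $0<s<D(X)$. For a path $x$ with labels $a_j$, write
$$x^+=[0;a_0,a_1,\dots],\qquad x^-=[0;a_{-1},a_{-2},\dots].$$
Call $x_{(-\infty,0)}$ its *past* and $x_{[0,\infty)}$ its *future*.

**Step 1: choose a measure.** Let $\phi(x)=2\log x^+<0$. By the chain rule and (3),
$$\sum_{j=0}^{n-1}\phi(\sigma^jx)=\log r(x_{[0,n)})+O(1).$$
For $s<s'<D(X)$ we have $Z_n(X,s')\ge1$, and hence $Z_n(X,s)\ge2^{(n-1)(s'-s)}$. So $s\phi$ has positive pressure on $X$. The variational principle [18, Chapter 9] gives an ergodic measure $\mu$ on $X$ whose entropy satisfies
$$h>-s\int\phi\,d\mu>0.$$
The Shannon–McMillan–Breiman and Birkhoff theorems then give
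$$\frac{\mu\{y:y_{[0,n)}=x_{[0,n)}\}}{r(x_{[0,n)})^s}\longrightarrow0\quad\text{for $\mu$-almost every }x.\tag{5}$$
Replace $X$ by the support of $\mu$, and then $t$ by $\max_Xf_0$. This does not increase $t$, and we still have $t>t_0$.

**Step 2: almost no future is extremal.** Let $T$ be the set of $x\in X$ for which $x^+$ is the largest or the smallest value of $y^+$ among all $y\in X$ with the same past. Its complement is a countable union of closed sets, so $T$ is Borel.

Since $x^+=1/(a_0+(\sigma x)^+)$ is monotone in $(\sigma x)^+$, we have $\sigma T\subset T$. By ergodicity, $\mu(T)$ is $0$ or $1$. Each past has at most two futures in $T$. So $\mu(T)=1$ would give
$$nh=H_\mu\bigl(x_{[0,n)}\mid x_{(-\infty,0)}\bigr)\le\log2\quad\text{for all }n,$$
contradicting $h>0$. Hence $\mu(T)=0$. The same argument applies with time reversed.

Consequently there are $\delta>0$ and a set $G\subset X$ of positive measure such that, for every $x\in G$:

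- some change of the future raises $x^+$ by at least $\delta$, and another lowers it by at least $\delta$, with both new paths in $X$;
- the same holds for changes of the past and $x^-$.

Choose $N$ with $2^{1-N}\le\delta/16$. Shrink $G$, keeping its measure positive, so that all its points agree on $[-N,N)$.

**Step 3: return words can be concatenated below $t$.** A *block* is a word $x_{[0,n)}$ with $n\ge N$ and $x,\sigma^nx\in G$. All blocks begin with the same $N$ edges and end with the same $N$ edges, and they can be concatenated freely. We claim:

$(*)$ *For any finite set of blocks, the heights in all their bi-infinite concatenations are bounded by a constant smaller than $t$.*

Let $z$ be a concatenation in which the block $x_{[0,n)}$ occupies $[0,n)$. Then $z$ agrees with $x$ on $[-N,n+N)$. Fix $0\le j<n$. Every path $y$ with $y_{[0,n)}=x_{[0,n)}$ satisfies
$$f_j(y)=w_j\bigl(a_j+\psi_u((\sigma^ny)^+)+\psi_v(y^-)\bigr),$$
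where $u=a_{j+1}\dots a_{n-1}$ and $v=a_{j-1}\dots a_0$.

Put $\Delta=t-f_j(x)$. Since $\sigma^nx\in G$, we can move $(\sigma^nx)^+$ by at least $\delta$ in the direction that increases $f_j$, while staying in $X$. Heights in $X$ are at most $t$, so (3) gives $\Delta\ge w_jr(u)\delta/4>0$. Likewise, $x\in G$ gives $\Delta\ge w_jr(v)\delta/4$.

Passing from $x$ to $z$ changes the arguments of $\psi_u$ and $\psi_v$ by at most $\delta/16$. Therefore
$$f_j(z)\le f_j(x)+w_j\bigl(r(u)+r(v)\bigr)\frac{\delta}{16}\le t-\frac\Delta2.$$
There are finitely many blocks and positions $j$ to consider, so $(*)$ follows.

**Step 4: choose many blocks and one higher block.** Let $B_n$ be the set of blocks of length $n$. For each $\varepsilon>0$, (5) gives
$$\mu(G\cap\sigma^{-n}G)\le\varepsilon\sum_{u\in B_n}r(u)^s+o(1).$$
The Cesàro averages of the left side tend to $\mu(G)^2>0$. So the sums on the right are unbounded, and we can fix $B=B_n$ with $\sum_{u\in B}r(u)^s>4^s$. Distinct blocks have distinct label words, since they start at the same vertex. Thus $|B|\ge2$ and $d(B)\ge s$.

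By $(*)$, choose $t_0<t_1<t_2<t$ so that all heights in concatenations of $B$ are at most $t_1$. Since $\max_Xf_0=t$, (4) provides a word of $X$ that forces a height above $t_2$ in every path containing it. As $\mu$ has full support, almost every point of $G$ has this word in its future and later returns to $G$. So some block $b$ contains the word.

**Step 5: find a sum of Cantor sets in $\mathcal L$.** Let $Y$ be the compact set of paths
$$z=\dots v_{-2}v_{-1}\,b\,v_1v_2\dots\qquad(v_i\in B),$$
with $b$ starting at $0$. By $(*)$ for $B\cup\{b\}$, we have $t_2<m(z)<t$ on $Y$.

By (4), in any concatenation of $B\cup\{b\}$, heights above $t_2$ occur only within a fixed distance of a copy of $b$. Hence there is a finite set $I$ such that $m=\max_{j\in I}f_j$ on $Y$. The same formula holds for the periodic paths with period $v_{-n}\dots v_{-1}bv_1\dots v_n$ and $b$ starting at $0$. These paths converge to $z$. Lemma 3 therefore gives
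$$m(Y)\subset\mathcal L\cap(t_0,t).$$

The finitely many closed sets $\{z\in Y:m(z)=f_j(z)\}$, $j\in I$, cover $Y$. One of them has nonempty interior in $Y$. So it contains a cylinder obtained by fixing $v_i$ for $|i|\le n$, where we take $n$ so large that position $j$ lies in the fixed part. The image of this cylinder under $m=f_j$ is
$$w_j\bigl(a_j+\psi_{u_0}K(B)+\psi_{v_0}K(B^T)\bigr)$$
for some words $u_0,v_0$. By Proposition 4, its dimension is at least $\min\{1,2s\}$. Let $s\uparrow D(X)$, for the original $X$. ∎

## 4. Proof of Theorem 1

**Part 2.** Suppose $\ell(x)=\tau\le t$. Take a limit point of $\sigma^jx$ along indices $j\to+\infty$ with $f_j(x)\to\tau$. It lies in $X_t$ and has height $\tau$ at $0$. Thus $\mathcal L\cap(-\infty,t]\subset f_0(X_t)$.

Let $s>D(X_t)$. Submultiplicativity gives $\sum_nZ_n(X_t,s)<\infty$. For $x\in X_t$ and $0<\delta<1$, take the shortest words $u=x_1x_2\dots x_i$ and $v=x_{-i'}\dots x_{-1}$ with $r(u),r(v)\le\delta$. Labels are bounded, so $r(u)\asymp r(v)\asymp\delta$. Hence there are $O(\delta^{-s})$ possibilities for each word. Together with $x_0$, they determine $f_0(x)$ to within $2\delta$. It follows that $\overline{\dim}_Bf_0(X_t)\le2s$.

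Combining this with Lemma 2, and with Proposition 5 for $X=X_t$ and $t_0=0$, we get
$$\min\{1,2D(X_t)\}\le d_0(t)\le\overline{\dim}_B(L\cap(-\infty,t))\le\min\{1,2D(X_t)\}.\tag{6}$$

**Part 1.** The function $d_0$ is nondecreasing. It is left-continuous by countable stability of Hausdorff dimension.

If $s>D(X_t)$, then $Z_n(X_t,s)<1$ for some $n$. The compact sets $X_{t'}$ decrease to $X_t$ as $t'\downarrow t$. So $W_n(X_{t'})=W_n(X_t)$ for all $t'>t$ close enough to $t$, and then $D(X_{t'})\le s$. By (6), $d_0$ is right-continuous.

**Part 4.** Consider the periodic path that starts at $(1,1)$ and repeats the labels $3,1,1$ followed by $n$ twos. In each period, only the first $1$ has weight $1$. As $n\to\infty$, the heights at the $3$ and at the first $1$ tend respectively to
$$\tfrac12\bigl(3+[0;1,1,\overline2]+[0;\overline2]\bigr)=2,\qquad 1+[0;1,\overline2]+[0;3,\overline2]=2,$$
since $[0;\overline2]=\sqrt2-1$. All other edges have weight $1/2$ and label at most $2$, so their heights are below $2$. Thus $m\to2$ along these paths.

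By Lemma 3, $\mathcal L$ is closed and contains $2$. By Lemma 2, $L\cap[2,\infty)=\mathcal L\cap[2,\infty)$. By (A), the rest of $L$ can accumulate only at $2$. So $L$ is closed.

**Parts 3 and 5.** Let $t=2$ or $t\in L'$. There are pairwise distinct periodic paths along which $m\to t$. For $t=2$ we have just constructed them, and for $t\in L'$ they exist by Lemmas 2 and 3.

Given $\varepsilon>0$, choose $N$ with $2^{2-N}<\varepsilon$. By the pigeonhole principle, two of these paths, $x\ne y$, agree on $[-N,N)$ and satisfy $|m-t|<\varepsilon$. Let $n\ge N$ be a common period. Let $X$ consist of all shifts of all concatenations of the distinct words $x_{[0,n)}$ and $y_{[0,n)}$. By (4), $|m-t|<2\varepsilon$ on $X$.

The subshift $X$ has at least $2^i$ words of length $in$. Its labels are bounded, so its words satisfy $r(u)\ge\rho^{|u|}$ for some $\rho>0$. For small $s>0$ we therefore have $Z_i(X,s)^n\ge Z_{in}(X,s)\ge1$ for all $i$. Hence $D(X)>0$. Proposition 5 and Lemma 2 now give
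$$\dim_H\bigl(L\cap(t-2\varepsilon,t+2\varepsilon)\bigr)>0.\tag{7}$$

Taking $t=2$ shows that $d_0>0$ on $(2,\infty)$, while $d_0(2)=0$ by (A). This proves part 3.

For $t\in L'$, (7) shows that every neighbourhood of $t$ contains uncountably many points of $L$. Only countably many points of $L$ are isolated, so $t\in L''$. The inclusion $L''\subset L'$ always holds. This proves part 5. ∎

## 5. Proof of Proposition 4

We first show that, among finitely many almost linear maps in evenly spaced directions, one always has a large image. We then find all these directions inside every small piece of the sum.

**Lemma 6.** Let $E\subset\mathbb R^2$ be $\kappa$-regular, and let $0<\gamma<\min\{1,\kappa\}$. The following holds for all sufficiently large integers $J$. Put
$$\pi_j(x,y)=x+(1+j/J)y\qquad(1\le j\le J),$$
and let $F_j:E\to\mathbb R$ be maps such that $F_j-\pi_j$ is $(1/J)$-Lipschitz. Then for every $n$, some $F_j(E)$ meets at least $J^{\gamma n}$ of the grid intervals $[iJ^{-n},(i+1)J^{-n})$, $i\in\mathbb Z$.

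*Proof.* Implied constants depend only on $E$. For $P\in E$, let $E(P,R)$ be the part of $E$ within distance $R$ of $P$. For $0\le l\le n$, let $\nu_j(P,l)$ be the number of grid intervals meeting $F_j(E(P,J^{-l}))$.

Fix $P$ and $l<n$, and put $R=J^{-l}$. Let $\mathcal N$ be a maximal $(R/J)$-separated subset of $E(P,R/2)$. By regularity, $|\mathcal N|\asymp J^\kappa$, and a ball of radius $2^iR/J$, $i\ge0$, contains $O(2^{i\kappa})$ points of $\mathcal N$.

For $U\in\mathcal N$, let $M_j(U)$ be the number of $V\in\mathcal N$ with
$$|\pi_j(U-V)|\le8R/J.\tag{8}$$
For $J\ge2$, each $F_j$ is $3$-Lipschitz. If a grid interval meets both $F_j(E(U,R/J))$ and $F_j(E(V,R/J))$, then $|F_j(U)-F_j(V)|\le7R/J$, so (8) holds. Each grid interval therefore contributes at most $1$ to the right side of
$$\nu_j(P,l)\ge\sum_{U\in\mathcal N}\frac{\nu_j(U,l+1)}{M_j(U)},\tag{9}$$
which proves this inequality.

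For $U\ne V$, (8) holds for $O(R/|U-V|)$ values of $j$. This is trivial if $|U-V|\le16R/J$. Otherwise (8) forces the second coordinate of $U-V$ to have modulus at least $|U-V|/6$. The numbers $\pi_j(U-V)$ then form an arithmetic progression with step at least $|U-V|/(6J)$, which gives the bound.

Summing over dyadic ranges of $|U-V|$, we obtain
$$\frac1J\sum_{j=1}^JM_j(U)=O\Bigl(\sum_{1\le2^i\le J}2^{i(\kappa-1)}\Bigr)=o(J^{\kappa-\gamma}).$$
For large $J$ this is at most $|\mathcal N|J^{-\gamma}$. The same bound then holds for the geometric mean of $M_j(U)$ over $j$.

Let $\Gamma(P,l)$ be the geometric mean of $\nu_j(P,l)$ over $j$. Apply AM–GM to the sum in (9), and then take the geometric mean over $j$. This gives
$$\Gamma(P,l)\ge|\mathcal N|\prod_{U\in\mathcal N}\left(\frac{\Gamma(U,l+1)}{|\mathcal N|J^{-\gamma}}\right)^{1/|\mathcal N|}\ge J^\gamma\min_{U\in\mathcal N}\Gamma(U,l+1).$$
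Since $\Gamma(\cdot,n)\ge1$, induction gives $\Gamma(P,0)\ge J^{\gamma n}$. ∎

Replacing $B$ by $B^2$, we may assume that its words have even length. For a nonempty word $u$ of even length, the matrix
$$A_u=\prod_i\begin{pmatrix}0&1\\1&u_i\end{pmatrix}$$
of $\psi_u$ lies in $SL_2(\mathbb Z)$. Its larger eigenvalue $\lambda_u>1$ is a quadratic unit, and $q(u^i)/\lambda_u^i$ tends to a positive limit.

**Lemma 7.** There are concatenations $a,b$ of words of $B$ with $\log\lambda_a/\log\lambda_b\notin\mathbb Q$.

*Proof.* Take distinct $a,a'\in B$. The fixed points of $\psi_a$ are $[0;\overline a]$ and its negative Galois conjugate, and likewise for $a'$. So $A_a$ and $A_{a'}$ have no common eigenvector. In an eigenbasis of $A_a$, both off-diagonal entries of $A_{a'}$ are therefore nonzero. Hence its diagonal entries satisfy $\alpha\alpha'\ne1$.

Write $\lambda=\lambda_a$ and $\lambda_n=\lambda_{a^na'}$. Taking traces gives
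$$\lambda_n+\lambda_n^{-1}=\alpha\lambda^n+\alpha'\lambda^{-n}.$$
Thus $\alpha>0$ and $\lambda_n/\lambda^n\to\alpha$.

Suppose that every $\log\lambda_n/\log\lambda$ is rational. Then every $\lambda_n$ is a unit of $\mathbb Q(\lambda)$. The positive units form a discrete subgroup of $(0,\infty)$, so $\lambda_n=\alpha\lambda^n$ for large $n$. The trace identity then gives $\alpha\alpha'=1$, a contradiction. So some $b=a^na'$ works. ∎

*Proof of Proposition 4.* Write $K=K(B)$, $K^T=K(B^T)$ and $S=\psi_{u_0}K+\psi_{v_0}K^T$. Fix $0<\gamma<\min\{1,2d(B)\}$. Take $a,b$ from Lemma 7, and put $\beta_1=[0;\overline{a^T}]$ and $\beta_2=[0;\overline b]$. The four sets
$$\left\{\left(\frac{\pm x}{1+\beta_1x},\frac{\pm y}{1+\beta_2y}\right):x\in K,\ y\in K^T\right\},\tag{10}$$
one for each choice of signs, are $2d(B)$-regular. Fix $J$ so that Lemma 6 holds for all four.

Let $z\in S$ and $0<R<\min\{r(u_0),r(v_0)\}$. All estimates below are uniform in $z$ and $R$. Write $z$ as a sum of two continued fractions, as in the definition of $S$. Cut each at the first end of a word of $B$ or $B^T$ at which $r\le R/4$. This gives words $u,v$ with
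$$r(u)\asymp r(v)\asymp R,\qquad \psi_uK+\psi_vK^T\subset S\cap[z-R/2,z+R/2].$$

As $i,l\to\infty$, we have $\beta(ua^i)\to\beta_1$ and $\beta(v(b^T)^l)\to\beta_2$. By (2),
$$\log\frac{r(v(b^T)^l)}{r(ua^i)}=2i\log\lambda_a-2l\log\lambda_b+e(u,v)+o(1),$$
where $e(u,v)$ is bounded and does not depend on $i,l$.

By Kronecker's theorem, the numbers $2i\log\lambda_a-2l\log\lambda_b$ with $i,l\ge i_0$ are dense in $\mathbb R$, for every $i_0$. Finitely many of them approximate all points of a given bounded interval to any given accuracy. Hence, given $\eta>0$, for each $1\le j\le J$ we can choose $u_j=ua^i$ and $v_j=v(b^T)^l$ such that
$$|\beta(u_j)-\beta_1|<\eta,\qquad|\beta(v_j)-\beta_2|<\eta,\qquad\left|\frac{r(v_j)}{r(u_j)}-1-\frac jJ\right|<\eta,$$
with $i$ and $l$ bounded independently of $z$ and $R$.

Let $E$ be the set (10) with signs $(-1)^{|u|}$ and $(-1)^{|v|}$. At the point with parameters $(x,y)\in[0,1]^2$ in (10), define
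$$F_j=\frac{\psi_{u_j}(x)+\psi_{v_j}(y)}{r(u_j)}.$$
This defines $F_j$ on a rectangle containing $E$. Since $a$ and $b$ have even length, (2) shows that its gradient is $(1,1+j/J)+O(\eta)$. Fix $\eta$ so small that $F_j-\pi_j$ is $(1/J)$-Lipschitz. The bounds on $i$ and $l$ give $r(u_j)\ge\rho R$, with $0<\rho<1$ independent of $z$ and $R$.

Now fix a large $n$. We have $r(u_j)F_j(E)\subset S\cap[z-R/2,z+R/2]$ for every $j$. By Lemma 6, the set on the right contains $\lceil J^{\gamma n}/2\rceil$ points at mutual distances at least $\rho RJ^{-n}$. The intervals of radius $R'=\rho RJ^{-n}/3$ about these points lie in $[z-R,z+R]$. They are separated by gaps of length at least $R'$.

Their centres lie in $S$, so we can repeat the construction in each of them, with the same $n$ and $\rho$. This produces a Cantor subset of the compact set $S$. Splitting mass equally at each stage, the mass distribution principle gives
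$$\dim_HS\ge\frac{\log(J^{\gamma n}/2)}{\log(3J^n/\rho)}.$$
Let $n\to\infty$, and then let $\gamma\uparrow\min\{1,2d(B)\}$. ∎

**Remark.** Lemma 3 and Proposition 5 hold, with the same proofs, for the graph with one vertex and all weights equal to $1$. By Perron's formula [13], that graph gives the classical Lagrange spectrum. So the argument also reproves Moreira's theorems that the classical spectrum has a continuous dimension function and a perfect derived set.

## References

1. B. Cha and D. H. Kim, *Intrinsic Diophantine approximation on the unit circle and its Lagrange spectrum*, Ann. Inst. Fourier 73 (2023); arXiv:1903.02882.
2. H. Cheng, H. Erazo, C. G. Moreira and T. Vasconcelos, *Lagrange spectrum for Diophantine approximations of complex numbers with real part equal to one half*, arXiv preprint, August 2026.
3. H. Cheng, H. Erazo, C. G. Moreira and T. Vasconcelos, *On the geometry of the second Lagrange spectra*, arXiv:2602.09228.
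4. T. W. Cusick and M. E. Flahive, *The Markoff and Lagrange Spectra*, Amer. Math. Soc., 1989.
5. K. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.
6. M. Hochman and P. Shmerkin, *Local entropy averages and projections of fractal measures*, Ann. of Math. 175 (2012).
7. A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).
8. D. H. Kim and D. Sim, *The Markoff and Lagrange spectra on the Hecke group $\mathbf H_4$*, arXiv:2206.05441.
9. H. G. Kopetzky, *Über das Approximationsspektrum des Einheitskreises*, Monatsh. Math. 100 (1985).
10. D. Lima, C. G. Moreira and C. Villamil, *Continuity of fractal dimensions in conservative generic Markov and Lagrange dynamical spectra*, arXiv:2305.07819.
11. C. G. Moreira, *Geometric properties of the Markov and Lagrange spectra*, Ann. of Math. 188 (2018), 145–170.
12. C. G. Moreira, *Geometric properties of images of cartesian products of regular Cantor sets by differentiable real maps*, Math. Z. 303 (2023), Paper No. 3.
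13. O. Perron, *Über die Approximation irrationaler Zahlen durch rationale II*, Sitzungsber. Heidelb. Akad. Wiss., 1921.
14. T. Orponen, *Projections of planar sets in well-separated directions*, Adv. Math. 297 (2016).
15. Y. Peres and P. Shmerkin, *Resonance between Cantor sets*, Ergodic Theory Dynam. Systems 29 (2009).
16. A. L. Schmidt, *Diophantine approximation of complex numbers*, Acta Math. 134 (1975), 1–85.
17. S. Vieira, *Markov and Lagrange spectra*, PhD thesis, IMPA, 2020.
18. P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
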